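# Anderson transitions: exact relations between the transmission and the local density of states as a function of the scattering geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the critical power-law random banded matrix (PRBM) model, Monthus and Garel found numerically that the transmission from one isolated wire to many wires is multifractal like the local density of states, and that backward channels make it monofractal. We prove both relations for the Gaussian model at every bandwidth, up to factors $L^{o(1)}$, as the end points of a single law. Our results are: (i) if the incoming wire is isolated within a distance $\ell$, the transmission is given, sample by sample, by $\ell/L$ times an explicit function of the local Green function of the closed sample at broadening $1/\ell$; (ii) the moments of the one-channel and one-to-many transmissions follow the local density of states up to $q=1/2$ and are frozen beyond; (iii) for $\ell=L^\theta$ the moment exponents are $(1-\theta)q+\theta\Delta(\min(q,1/2))$. No scaling hypothesis, sigma model or expansion in the bandwidth is used.

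## I. Introduction

At an Anderson transition, the conductance between two wide leads is of order one, whereas the local density of states is multifractal, with moments decaying as $L^{-\Delta(q)}$ (see the review [1]). Point contacts connect these two descriptions. For two such contacts, Janssen, Metzler and Zirnbauer [2] proposed that the moments of the transmission decay with the exponents $2\Delta(q)$ until they saturate. Within the scaling and sigma-model description, the saturation occurs at the symmetry point $q=1/2$ of the multifractal spectrum [1,3,4]. Klesse and Zirnbauer [5] proved an exact identity between this transmission and a two-point correlator of eigenfunctions. Their identity requires uniform independent reflection phases, and they left other types of contacts open.

Monthus and Garel [6,7] studied the role of the contacts in the PRBM model [8]. From simulations and scaling arguments, Ref. [7] reached two conclusions. With one isolated incoming wire and many outgoing wires, the transmission has the statistics of the local density of states. With backward channels around the incoming wire, it scales as $1/L$. Later studies of scattering in this model are mainly numerical [9]. On the rigorous side, Fan, Yang and Yin [10] obtained local laws and lower bounds on localization lengths when the bandwidth grows as a power of the size, which excludes the multifractal regime of fixed bandwidth. To our knowledge, none of the above relations between exponents has been proved for a microscopic Hamiltonian at criticality.

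Here we prove them for the PRBM model and extend them to a continuous family of geometries. The starting point is that, at criticality, the variances of all the hoppings across a cut add up to only $O(\ln L)$. After an absorbing layer is placed at the cut, the two sides communicate through $L^{o(1)}$ effective channels. We show that they can then be decoupled with overwhelming probability, so that the estimates also hold on the rare samples that dominate the moments.

The plan is as follows. Section II recalls the model and states the results. Section III gives three estimates common to all geometries. They are applied to:

- one incoming and one outgoing wire (Section IV);
- one incoming and many outgoing wires (Section V);
- backward channels beyond a distance $\ell$ (Section VI).

Section VII concludes. The three estimates are proved in the Appendices.

## II. Reminder on the PRBM model and statement of the results

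### A. Critical PRBM in the ring geometry

The ring has $L$ sites, with $L$ a multiple of 4, and $|x-y|$ is the distance along it. The real symmetric matrix $H$ has independent centered Gaussian entries with variances

$$S_{xy}=\frac{1}{1+(r_{xy}/b)^2},\qquad r_{xy}=\frac L\pi\sin\frac{\pi|x-y|}{L}.\tag{1}$$

The bandwidth $b>0$ is arbitrary and fixed. Constants $c,C>0$ do not depend on $L$. A real symmetric matrix with independent centered Gaussian entries is called *of critical type* if, like $H$, it satisfies

$$c\,(1+|x-y|)^{-2}\le S_{xy}\le C\,(1+|x-y|)^{-2}.\tag{2}$$

An event has *overwhelming probability* if it fails with probability at most $L^{-D}$, for every $D$ and all large $L$. As is customary in random matrix theory, $X\prec Y$ means that for every $\epsilon>0$, $X\le L^\epsilon Y$ with overwhelming probability. We write $X\simeq Y$ if $X\prec Y\prec X$.

These bounds are uniform in sites and radii, so polynomially many of them hold simultaneously. They pass to positive moments whenever the variables are bounded by a power of $L$ and the moments are at least $L^{-C}$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

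### B. Transmission in the presence of external wires

As in [7], the wires are perfect chains with unit hopping, the energy is zero, and the incoming wire arrives at site $0$. Let $e_x$ be the site basis, $P_J$ the projector on a set $J$ of sites, and $\Gamma$ the projector on all sites carrying a wire. Eliminating the plane waves gives $(H+i\Gamma)\Psi=2ie_0$. Hence the transmission to the wires in $J$ is

$$T=4\sum_{j\in J}|G_{j0}|^2\le1,\qquad G=G_\Gamma=(H-i\Gamma)^{-1}.\tag{3}$$

We also use $G_\Gamma$ for a general bounded diagonal damping $\Gamma\ge0$. This matrix exists almost surely, is symmetric, and obeys the Ward identity

$$\operatorname{Im}G=G^*\Gamma G=G\Gamma G^*.\tag{4}$$

For a positive diagonal weight $W$, put $K=W^{1/2}GW^{1/2}$. If $\Gamma\ge cW$, then $cK^*K\le\operatorname{Im}K$ and $\|K\|\le1/c$. If $G'^{-1}=G^{-1}+W^{1/2}BW^{1/2}$, the resolvent identity gives

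$$\|W^{1/2}Ge\|\le(1+\|K\|\,\|B\|)\,\|W^{1/2}G'e\|.\tag{5}$$

So when both dampings exceed $cW$ and $\|B\|\le C$, the two weighted norms agree up to a constant factor.

For the closed sample we define

$$g_\ell=\langle e_0,(H-i/\ell)^{-1}e_0\rangle,\qquad \tau_\ell=\frac{\operatorname{Im}g_\ell}{|1-ig_\ell|^2},\qquad M_L(q)=\mathbb E\,(\operatorname{Im}g_L)^q.\tag{6}$$

Thus $M_L(q)$ is the $q$-th moment of the local density of states of the ring of size $L$, broadened over the level spacing.

### C. Results

Let $T_L^{(1,1)}$ be the transmission with a single outgoing wire, attached at $L/2$. For an integer $1\le\ell\le L/4$, attach outgoing wires to all sites $|x|\ge\ell$, and let $T_{L,\ell}$ be the transmission to the forward wires $|x|\ge L/4$. The two many-wire geometries of [7] are $T_L^{(1,m)}=T_{L,L/4}$ and $T_L^{(1B,m)}=T_{L,1}$.

**Theorem 1.** For every $b>0$, uniformly in $1\le\ell\le L/4$,

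$$T_{L,\ell}\simeq\frac{\ell}{L}\,\frac{\operatorname{Im}g_\ell}{|1-ig_\ell|^2}.\tag{7}$$

**Theorem 2.** For every $b>0$ and $q>0$, with $q^*=\min(q,1/2)$,

$$\mathbb E\,\big(T_L^{(1,1)}\big)^q\simeq M_L(q^*)^2,\tag{8}$$

$$\mathbb E\,\big(T_L^{(1,m)}\big)^q\simeq M_L(q^*),\tag{9}$$

$$\mathbb E\,T_{L,\ell}^{\,q}\simeq(\ell/L)^q\,M_{4\ell}(q^*).\tag{10}$$

These are finite-size statements. They do not assume that limiting exponents exist.

## III. Estimates common to all scattering geometries

### A. Locality

The *window* of center $z$ and integer radius $1\le R\le L/8$ consists of a weight and an arc:

$$U_x=\frac{R}{(R+|x-z|)^2},\qquad I=\{x:|x-z|<2R\}.\tag{11}$$

In this section $K=U^{1/2}GU^{1/2}$. Appendix A shows that $\|H\|\prec1$ and $\|K\|_1\prec1+\|K\|$.

**Proposition 1.** Let $H$ be of critical type and $|x-z|\le R$. There is a random variable $Q(x)\succ1/R$, depending only on $H$ and $\Gamma$ inside $I$, such that

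$$Q(x)\prec\|U^{1/2}Ge_x\|^2\prec(1+\|K\|)^2\,Q(x),\tag{12}$$

$$|G_{xy}|\prec\|U^{1/2}Ge_x\|\;\|U^{1/2}Ge_y\|\qquad(y\notin I).\tag{13}$$

Up to $\simeq$, $Q(x)$ is unchanged if $\Gamma$ is modified by $O(1/R)$ on $I$, or if independent centered Gaussian entries of variance $O(R^{-2})$ are added to $H$ on $I$. If $\Gamma_x\ge1$, then $Q(x)\le1/4$.

Take $z=0$ and $\psi=Ge_0$. By (4), $\sum_y\Gamma_y\|U^{1/2}Ge_y\|^2=\operatorname{Tr}\operatorname{Im}K$. Therefore (13) bounds the outgoing flux:

$$\sum_{y\notin I}\Gamma_y|\psi_y|^2\prec(1+\|K\|)\,\|U^{1/2}\psi\|^2.\tag{14}$$

We write $Q_R$ for $Q(0)$ when $z=0$ and $\Gamma=P_0$.

### B. Absence of trapped waves

**Proposition 2.** Let $A=\{|x|<\ell\}$ with $1\le\ell\le L/4$. Simultaneously for all vectors $\psi$ and all $\zeta\in\mathbb C$,

$$\|\psi\|\prec\sqrt\ell\,\Big(\|\psi_{A^c}\|+\|(H-i\Gamma)\psi-\zeta e_0\|\Big).\tag{15}$$

### C. Series law

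Take a window centered at $0$ with $R\ge L^{\epsilon_0}$, for some fixed $\epsilon_0>0$. Let $\Gamma=P_0+P_J$, with $J$ nonempty and disjoint from $I$. Make the window absorbing by setting $\tilde G=G_{\Gamma+U}$, and define its couplings to the two sets of wires:

$$\alpha=\|U^{1/2}\tilde Ge_0\|^2,\qquad\beta=\sum_{j\in J}\|U^{1/2}\tilde Ge_j\|^2.\tag{16}$$

Since $\|H\|\prec1$ and $U\ge cL^{-2}$, we have $\alpha,\beta\succ L^{-2}$. By (4), $\alpha+\beta\le\operatorname{Tr}(U\operatorname{Im}\tilde G)\prec1$.

**Proposition 3.** For $0<q\le1/2$ and $\Lambda\ge1$,

$$\mathbb E\,T^q\simeq\mathbb E\,(\alpha\beta)^q,\tag{17}$$

$$\mathbb E\big[T^{1/2};\ \Lambda^{-1}\le\alpha/\beta\le\Lambda\big]\prec\Lambda^{1/2}\,\mathbb E\min(\alpha,\beta),\tag{18}$$

$$\mathbb E\min(\alpha,\beta)\prec\mathbb E\,T.\tag{19}$$

These are the relations that a single Breit–Wigner resonance with partial widths $\alpha$ and $\beta$ would give.

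### D. Consequences for the closed sample

For $1\le\ell\le L/4$ put $R(\ell)=\max(1,\lfloor\ell/2\rfloor)$. We claim that

$$\tau_\ell\simeq Q_{R(\ell)}.\tag{20}$$

Indeed, for $\Gamma=P_0+1/\ell$ the wave is $\psi=(H-i/\ell)^{-1}e_0/(1-ig_\ell)$, so that $\tau_\ell=\|\psi\|^2/\ell$. Here $\|K\|\le C$, $U\le C/\ell$ everywhere, and $U\ge c/\ell$ on $I$. Then (14) gives $\tau_\ell\simeq\|U^{1/2}\psi\|^2$, and (12) gives (20). By (5), $\tau_L$ and $\tau_{L/4}$ agree up to a constant factor.

Next write $1/g_L=H_{00}-\Sigma$, where $\Sigma$ is independent of $H_{00}$ and $\operatorname{Im}\Sigma\ge1/L$. Then

$$\operatorname{Im}g_L=\frac{\operatorname{Im}\Sigma}{|H_{00}-\Sigma|^2}\ \ge\ \tau_L=\frac{\operatorname{Im}\Sigma}{|H_{00}-\Sigma-i|^2}.$$

For $q\le1/2$, the Gaussian average of $|H_{00}-\Sigma|^{-2q}$ is at most $C\ln L\,(1+|\Sigma|)^{-2q}$. That of $|H_{00}-\Sigma-i|^{-2q}$ is at least $c(1+|\Sigma|)^{-2q}$. Hence

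$$M_L(q)\simeq\mathbb E\,\tau_L^q\simeq\mathbb E\,Q_{R(L/4)}^{\,q}\qquad(0<q\le1/2).\tag{21}$$

## IV. Statistics of the one-channel transmission $T_L^{(1,1)}$

### A. Scattering geometry

Here $J=\{L/2\}$. Take $R=R(L/4)$. The windows centered at $0$ and at $L/2$ have weights of order $1/L$ everywhere, and their arcs are disjoint. Applying Proposition 1 to $\tilde G$ in each window gives $\alpha\simeq Q$ and $\beta\simeq Q'$, where $Q$ and $Q'$ are independent copies of $Q_R$.

### B. Multifractal statistics and freezing

For $q\le1/2$, Eq. (8) follows from (17) and (21).

For larger $q$, let $p_k=\mathbb P(2^{-k-1}<Q\le2^{-k})$. Since $1/L\prec Q\le1/4$, only the values $0\le k\le2\log_2L$ matter. By (19) and Cauchy–Schwarz,

$$\mathbb E\,T\succ\sum_k2^{-k}p_k^2\succ\Big(\sum_k2^{-k/2}p_k\Big)^2\simeq M_L(1/2)^2\simeq\mathbb E\,T^{1/2}.$$

The function $q\mapsto\ln\mathbb E\,T^q$ is convex, and it is nonincreasing because $T\le1$. Therefore

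$$\mathbb E\,T\succ\mathbb E\,T^{1/2}\quad\Longrightarrow\quad\mathbb E\,T^q\simeq\mathbb E\,T^{1/2}\ \text{ for all }q\ge1/2.\tag{22}$$

This proves (8).

## V. Statistics of the one-to-many-channel transmission $T_L^{(1,m)}$

### A. Scattering geometry

We first consider any geometry in which all sites outside $A=\{|x|<\ell\}$ carry a wire, with or without additional wires inside $A$. Use the window of center $0$ and radius $R(\ell)$.

**Lemma 1.** The wave $\psi=Ge_0$ satisfies

$$\|\psi_{A^c}\|^2\simeq\|\psi\|^2/\ell\simeq Q(0).\tag{23}$$

*Proof.* Let $\chi=GU^{1/2}v$ with $\|v\|=1$, and $N=\|U^{1/2}\chi\|$. The Ward identity gives $\|\chi_{A^c}\|^2\le N$. Since $U\le C/\ell$, Eq. (15) gives $N\prec\sqrt N+1$, simultaneously for all $v$. Thus $\|K\|\prec1$.

Now (15) with $\zeta=1$, followed by (14), yields

$$\|\psi\|^2/\ell\prec\|\psi_{A^c}\|^2\prec\|U^{1/2}\psi\|^2\le C\|\psi\|^2/\ell.$$

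For $\ell=1$, the sites $\pm1$ are not covered by (14), but they have $U=1/4$. Eq. (12) completes the proof. ∎

### B. Multifractal statistics and freezing

For $\ell=L/4$, Lemma 1 gives $T_L^{(1,m)}\simeq Q_{R(L/4)}$. With (21), this proves (9) for $q\le1/2$.

To prove freezing, we look for a scale at which the two couplings (16) are matched. Fix a small $\epsilon>0$ and let $R$ run over the powers of 2 in $[L^\epsilon,L/8]$.

- At the smallest $R$, Proposition 1 gives $\alpha\succ L^{-\epsilon}$, while $\beta\prec1$.
- At the largest $R$, $\beta\ge(c/L)\sum_{j\in J}\|\tilde Ge_j\|^2\succ1$, while $\alpha\prec1$.
- By (5), doubling $R$ changes $\alpha$ and $\beta$ by bounded factors.

Hence, with overwhelming probability, $L^{-2\epsilon}\le\alpha/\beta\le L^{2\epsilon}$ for at least one $R$. Summing (18) and (19) over these $O(\ln L)$ radii gives $\mathbb E\,T^{1/2}\prec L^\epsilon\,\mathbb E\,T$. Since $\epsilon$ is arbitrary, (22) applies and proves (9).

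## VI. Statistics of the transmission $T_{L,\ell}$ in the presence of backward channels

### A. Scattering geometry

The wires at $\ell\le|x|<L/4$ are backward channels. Lemma 1 now applies to the same wave with two different radii.

With radius $L/4$ it gives $T_{L,\ell}\simeq\|\psi\|^2/L$. With radius $\ell$ it gives $\|\psi\|^2\simeq\ell\,Q_{R(\ell)}$. Thus

$$T_{L,\ell}\simeq(\ell/L)\,Q_{R(\ell)},\tag{24}$$

and (20) proves Theorem 1.

### B. From multifractal to monofractal statistics

On the arc $I$ of radius $R(\ell)$, the variances (1) for a ring of $4\ell$ sites exceed those for the ring of $L$ sites by an amount between $0$ and $C/\ell^2$. The two matrices can therefore be coupled so that they differ on $I$ by independent Gaussian entries of this variance. For $\ell\ge L^\epsilon$, Proposition 1 and Section V then give

$$T_{L,\ell}\simeq(\ell/L)\,T^{(1,m)}_{4\ell},\tag{25}$$

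and (9) implies (10). For $\ell<L^\epsilon$, both $\mathbb E\,Q_{R(\ell)}^q$ and $M_{4\ell}(q^*)$ lie between $L^{-C\epsilon}$ and $L^{C\epsilon}$. As $\epsilon$ is arbitrary, Theorem 2 follows.

For $\ell=1$ we have $Q_1\simeq1$, so $T_L^{(1B,m)}\simeq1/L$. The monofractal exponent is 1 for every $b$, and any other exponent has a probability smaller than every power of $1/L$.

If $M_L(q)=L^{-\Delta(q)+o(1)}$ for $q\le1/2$, the exponents defined by $\mathbb E\,T^q=L^{-X(q)+o(1)}$ are

$$X^{(1,1)}(q)=2\Delta(q^*),\qquad X^{(1,m)}(q)=\Delta(q^*),\qquad X_\theta(q)=(1-\theta)q+\theta\Delta(q^*),\tag{26}$$

where $\ell=L^{\theta+o(1)}$. When $\Delta(1/2)>0$, as the simulations of [7] indicate, $X_\theta$ is linear only for $\theta=0$ and saturates only for $\theta=1$.

Eq. (25) also determines the distribution. If the spectrum defined by $\mathbb P(T\sim L^{-\kappa})\sim L^{\Phi(\kappa)}$ exists for the one-to-many geometry, then for $\theta>0$

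$$\Phi_\theta(\kappa)=\theta\,\Phi^{(1,m)}\!\Big(\frac{\kappa-1+\theta}{\theta}\Big),\qquad1-\theta\le\kappa\le1.\tag{27}$$

## VII. Conclusion

For the critical Gaussian PRBM model at every bandwidth, we have shown that:

(i) the transmission from a wire isolated within a distance $\ell$ is fixed, sample by sample, by the closed-sample Green function at broadening $1/\ell$;

(ii) the one-channel and one-to-many moments are those of two and one local densities of states respectively, frozen at $q=1/2$;

(iii) the multifractal and monofractal behaviors found in [7] are the end points of the family (26).

All relations hold up to factors $L^{o(1)}$. We have not proved that the limit $\Delta(q)$ exists or is nonzero, which is a question about the closed sample alone. The proofs do not cover short-range models.

## Appendix A: Reminder on random matrix bounds

We use three published results.

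- Graf and Vaghi [11, Lemma 2], extending Minami's estimate: if the $n\times n$ matrix $B$ has $\operatorname{Im}B>0$, then $\int d^nv\,\det\operatorname{Im}(\operatorname{diag}v-B)^{-1}\le\pi^n$.
- Tropp [12, Theorem 1.5]: for independent standard Gaussians $\gamma_a$ and $d_1\times d_2$ matrices $B_a$, one has $\mathbb P(\|\sum\gamma_aB_a\|\ge t)\le(d_1+d_2)e^{-t^2/2v}$, where $v=\max(\|\sum B_aB_a^*\|,\|\sum B_a^*B_a\|)$.
- Davidson and Szarek [13, Theorem II.13]: the least singular value of an $N\times n$ standard Gaussian matrix exceeds $\sqrt N-\sqrt n-t$ with probability at least $1-e^{-t^2/2}$.

The second result gives $\|H\|\prec1$, since $\sum_yS_{xy}\le C$.

**Lemma A1.** Let $H^0$ be real symmetric, of size at most $L$. Suppose its diagonal entries are Gaussian with variances at least $c$, independent of each other and of the other entries. Let $\mu_1\ge\mu_2\ge\dots$ be the singular values of $K=W^{1/2}(H^0-i\Gamma)^{-1}W^{1/2}$. Then

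$$\mathbb P(\mu_k\ge1/t)\le\frac{\prod_x(1+CtW_x)-1}{2^k-1}.\tag{A1}$$

*Proof.* If $\mu_k\ge1/t$, then $\|K^{-1}v\|\le t\|v\|$ on a $k$-dimensional subspace. There, $w=(K^{-1}-it)v$ satisfies

$$\operatorname{Im}\langle w,(K^{-1}-it)^{-1}w\rangle\ge t\|v\|^2\ge\|w\|^2/4t.$$

So the positive matrix $B=\operatorname{Im}(K^{-1}-it)^{-1}$ has $k$ eigenvalues at least $1/4t$, and $\det(1+4tB)\ge2^k$.

Expand this determinant in principal minors. The variables $H^0_{xx}/W_x$ have densities bounded by $CW_x$. By the Schur formula and [11], each minor has mean at most $\prod CW_x$, the product running over its indices. Markov's inequality for $\det(1+4tB)-1$ gives (A1). ∎

Choosing $t=ck/\operatorname{Tr}W$ with $c$ small gives

$$\mathbb P(\mu_k\ge C\operatorname{Tr}W/k)\le2(3/4)^k.\tag{A2}$$

Using this for $k\ge\ln^2L$ shows that $\|K\|_1\prec1+\|K\|$ whenever $\operatorname{Tr}W\prec1$.

Suppose now that $W_x\le C(1+|x-y|)^{-2}$ for some site $y$. The product in (A1) is then at most $e^{C\sqrt t}$, so $\mathbb P(\mu_k\ge Ck^{-2})\le2(3/4)^k$. Also $\mathbb P(\mu_1\ge1/t)\le e^{Ct}-1$. Hence, for such weights,

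$$\mathbb P(\|K\|_1\le C)\ge3/4.\tag{A3}$$

**Lemma A2.** Let $\Xi$ be real symmetric with independent centered Gaussian entries of variance at most $C$. For fixed complex matrices $X,Y$ of size at most $L$, with overwhelming probability,

$$\|Y\Xi X\|\le\ln L\,\big(\|Y\|\,\|X\|_2+\|Y\|_2\|X\|\big).\tag{A4}$$

*Proof.* In [12], the two sums defining $v$ are bounded by $C\|X\|_2^2\,YY^*$ and $C\|Y\|_2^2\,X^*X$. ∎

**Lemma A3.** For a standard real Gaussian vector $h$, a fixed complex vector $a$ and a fixed complex matrix $Y\ne0$, one has $\mathbb P(\|a+Yh\|\le\|Y\|_2/\lambda)\le C/\lambda$.

*Proof.* By taking the real or imaginary part, we may assume that $a$ and $Y$ are real. Then $\mathbb E\,e^{-t\|a+Yh\|^2}\le(1+2t\|Y\|_2^2)^{-1/2}$. Apply Markov's inequality with $t=\lambda^2/\|Y\|_2^2$. ∎

## Appendix B: Proof of Proposition 1

### 1. Stability under a Gaussian coupling

**Lemma B.** Let $H^0$ be as in Lemma A1, with $\Gamma\ge W$ and $\operatorname{Tr}W\prec1$. Let $\Xi$ be as in Lemma A2 and independent of $H^0$. Put

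$$G^0=(H^0-i\Gamma)^{-1},\qquad G=(H^0+W^{1/2}\Xi W^{1/2}-i\Gamma)^{-1}.$$

For vectors $e,e'$ determined by $H^0$,

$$\|W^{1/2}Ge\|\simeq\|W^{1/2}G^0e\|,\qquad|e'^{\,T}(G-G^0)e|\prec\|W^{1/2}G^0e'\|\,\|W^{1/2}G^0e\|.\tag{B1}$$

*Proof.* Let $K_0=W^{1/2}G^0W^{1/2}$ and $f=W^{1/2}G^0e$. Put $\nu=1+\|K_0\|_1\prec1$ and $k=\lceil\nu^2\ln^4L\rceil$. Let $\Pi$ project on the first $k$ right singular vectors of $K_0$, or on all of them if there are fewer. The singular value decomposition gives $K_0(1-\Pi)=XY$, with

$$\|X\|^2=\|Y\|^2\le\nu/k,\qquad\|X\|_2^2=\|Y\|_2^2\le\nu.$$

Let $E$ be spanned by $f$ and the range of $K_0\Pi$, and let $\Pi_E$ be its projector. Then $\dim E\le k+1$, and all these objects are independent of $\Xi$. By (A4), with overwhelming probability,

$$\|Y\Xi X\|\le2/\ln L,\qquad\|X\|\,\|Y\Xi\Pi_E\|\le3/\ln L.$$

We can therefore define

$$\mathcal L=(1+XY\Xi)^{-1}=1-X(1+Y\Xi X)^{-1}Y\Xi.$$

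Simultaneously for all $y\in E$, and for any given matrix $Z$ determined by $H^0$, this formula and (A4) give

$$\|\mathcal Ly-y\|\le\tfrac12\|y\|,\qquad\|Z\Xi\mathcal Ly\|\prec\|Z\|_2\|y\|.\tag{B2}$$

*Lower bound.* The vector $\tilde f=W^{1/2}Ge$ solves $\tilde f+K_0\Xi\tilde f=f$. So $\tilde f=\mathcal Ly$ with $y=f-K_0\Pi\Xi\tilde f\in E$. Since $\|K_0\|\le1$, (B2) gives

$$\|f\|\le\|y\|+\|\Pi\Xi\mathcal Ly\|\prec\|y\|\le2\|\tilde f\|.$$

*Upper bound.* Put $\phi=\mathcal Lf$ and $r=\Pi\Xi\phi$, so that $\|\phi\|+\|r\|\prec\|f\|$. The vector $\chi=G^0e-G^0W^{1/2}(1-\Pi)\Xi\phi$ satisfies $W^{1/2}\chi=\phi$ and $G^{-1}\chi=e+W^{1/2}r$. Hence

$$Ge=G^0e-G^0W^{1/2}(1-\Pi)\Xi\phi-GW^{1/2}r.$$

Since $\|W^{1/2}GW^{1/2}\|\le1$, this gives $\|\tilde f\|\le\|\phi\|+\|r\|\prec\|f\|$.

Finally, multiply the last display by $e'^{\,T}$. The second statement of (B1) follows from (B2) and from the first statement applied to $e'$. ∎

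### 2. Averaging over the position of the cut

For an integer $R\le p<2R$, let $A_p=\{|x-z|\le p\}$. Let $d_x\ge1$ be the distance from $x$ to the other side of this cut. Define the absorbing layer

$$(W_p)_x=\frac{R}{d_x(R+d_x)}.$$

For $x\in A_p$ and $y\notin A_p$, one has $d_x\le2R$ and $|x-y|\ge\max(d_x,d_y)$. Treating the cases $d_y\le R$ and $d_y>R$ separately gives $S_{xy}\le C(W_p)_x(W_p)_y$. Moreover, directly from the definitions,

$$U\le6W_p,\qquad\frac1R\sum_pW_p\le C\ln L\;U,\qquad\operatorname{Tr}W_p\le C\ln L,\tag{B3}$$

and $W_p\ge1/6R$ on $A_p$.

Let $G^p$ be the inverse of the restriction of $H-i\Gamma-iW_p$ to $A_p$. Define

$$Q_p(x)=\|W_p^{1/2}G^pe_x\|^2,\qquad Q(x)=\frac1R\sum_pQ_p(x).$$

The bound $Q(x)\succ1/R$ follows from $\|H\|\prec1$. If $\Gamma_x\ge1$, the Ward identity gives $Q_p(x)\le\operatorname{Im}G^p_{xx}-|G^p_{xx}|^2\le1/4$. The two invariance properties follow from (5) and from Lemma B applied on $A_p$.

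Now apply Lemma B to $\hat G=G_{\Gamma+W_p}$, taking for $H^0$ the matrix $H$ without the hoppings across the cut. For $y\notin I$, this gives

$$\|W_p^{1/2}\hat Ge_x\|^2\simeq Q_p(x),\qquad|\hat G_{xy}|\prec\|W_p^{1/2}\hat Ge_x\|\,\|W_p^{1/2}\hat Ge_y\|.$$

We remove the layer using (5) and $G=\hat G-iGW_p\hat G$. With $K_p=W_p^{1/2}GW_p^{1/2}$, we obtain

$$Q_p(x)\prec\|W_p^{1/2}Ge_x\|^2\prec(1+\|K_p\|)^2Q_p(x),$$

$$|G_{xy}|\prec\|W_p^{1/2}Ge_x\|\,\|W_p^{1/2}Ge_y\|.$$

Averaging over $p$, with (B3) and Cauchy–Schwarz, gives (13) and the lower bound in (12).

For the upper bound, write $K=XY$ with $\|X\|_2^2=\|Y\|_2^2=\|K\|_1$, and put $D_p=W_pU^{-1}$. Then

$$2\|K_p\|\le\|D_p^{1/2}X\|_2^2+\|YD_p^{1/2}\|_2^2.$$

By (B3), the mean of $\|K_p\|$ over $p$ is at most $C\ln L\,\|K\|_1\prec1+\|K\|$. For some $p$, both $\|K_p\|$ and $Q_p(x)$ are at most three times their means. Using this $p$ and $U\le6W_p$ completes the proof of (12). ∎

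## Appendix C: Proof of Proposition 2

Let $\varepsilon$ be the bracket in (15), and $B=H_{AA}-i\Gamma_A$. Since $\|H\|\prec1$,

$$\|B\psi_A-\zeta e_0\|\prec\varepsilon,\qquad\|H_{A^cA}\psi_A\|\prec\varepsilon.$$

Put $k=\lceil\ell/20+\ln^2L\rceil$. By (A2) with $W=1/\ell$, with overwhelming probability fewer than $k$ singular values of $B$ are below a small constant. Let $E$ be spanned by the corresponding right singular vectors and by $B^+e_0$, where $B^+$ inverts $B$ on the remaining singular directions. Then there is $v\in E$ with $\|\psi_A-v\|\prec\varepsilon$, and so $\|H_{A^cA}v\|\prec\varepsilon$.

The real and imaginary parts of the vectors of $E$ span a real space $E_0$ of dimension at most $2k$, determined by $H_{AA}$. Let $J'$ be the $8k$ sites of $A^c$ nearest to $A$. All distances between $J'$ and $A$ are at most $Ck$. By (2) we may write

$$H_{J'A}=(c/k)\,\mathcal G+H',$$

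where $\mathcal G$ is a standard Gaussian matrix independent of $H'$ and $H_{AA}$.

Project the rows on the orthogonal complement of $H'E_0$. This leaves a standard Gaussian matrix with at least $6k$ rows acting on $E_0$. By [13], with overwhelming probability, $\|H_{J'A}v\|\ge ck^{-1/2}\|v\|$ for all $v\in E$. Since $k\prec\ell$, Eq. (15) follows. ∎

## Appendix D: Proof of Proposition 3

The proof uses spectral averaging in the spirit of Wegner [14], and tunes one parameter to resonance as in [5]. Errors smaller than every power of $1/L$ are omitted, since $\alpha,\beta\succ L^{-2}$.

### 1. Shifting the energy inside the window

Let $G(s)$, $T(s)$ and $K(s)=(K^{-1}+s)^{-1}$ refer to $H+sU$, and put $\tilde K=K(-i)$. Then $\|\tilde K\|\le1$ and $\|\tilde K\|_1\prec1$.

The logarithm of the likelihood ratio of $H+sU$ to $H$ is Gaussian with variance at most $Cs^2/R$. For real $|s|\le R^{1/4}$, the ratio thus lies in $[1/2,2]$ with overwhelming probability under both laws. So this shift changes the mean of a bounded nonnegative observable by at most a factor 2.

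Let $s$ be a standard Cauchy variable. As in Lemma A1, $\|K(s)\|\ge\lambda$ implies $\operatorname{Tr}\operatorname{Im}K(s-i/\lambda)\ge\lambda/4$. By the Poisson formula, the mean of $K(s-i/\lambda)$ is $\tilde K(1-i\tilde K/\lambda)^{-1}$. Its trace norm is at most $\|\tilde K\|_1$. Hence

$$\mathbb P_s(\|K(s)\|\ge\lambda)\le4\|\tilde K\|_1/\lambda.\tag{D1}$$

Almost surely $K(s)$ has no real pole, since a pole would give an eigenvector of $U^{-1/2}HU^{-1/2}$ vanishing at site $0$. So we also have $\mathbb E_sK(s)=\tilde K$.

### 2. Upper bounds

The resolvent identity reads

$$G(s)=\tilde G-(s+i)\,\tilde GU^{1/2}\big[1-(s+i)K(s)\big]U^{1/2}\tilde G.$$

With (13) for $\tilde G$, it gives $T(s)\prec(1+\|K(s)\|)^2\alpha\beta$ simultaneously for $|s|\le1$. Using (D1) and $T\le1$,

$$\int_{-1}^1T(s)^q\,ds\prec(\alpha\beta)^q\qquad(q\le1/2),$$

where only a logarithm is lost at $q=1/2$. By (5), these shifts change $\alpha$ and $\beta$ by bounded factors. Step 1 then gives the upper bound in (17), and also (18).

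### 3. The window contains a level

We show that $\|\tilde K\|\succ1$ for every matrix of critical type.

Fix a small $\epsilon$. Put $m=\lceil L^\epsilon\rceil$ and $n=\lfloor R/2m\rfloor$. Choose $m$ windows of radius $n$ with disjoint arcs inside $\{0<x<2R\}$. Their centers are $z_k$, and their weights obey $U^{(k)}\le C(R/n)U$.

Define $Z_k=\sum_{|x-z_k|\le n}Q(x)$ in the $k$-th window with $\Gamma=0$, so that $Q_p(x)=\operatorname{Im}G^p_{xx}$. The $Z_k$ are independent. They satisfy $Z_k\le Cn^2$ always, and $Z_k\prec n$ by Lemma A1.

To bound their means, write $1/G^p_{xx}=H_{xx}-\Sigma_x$. Here $\Sigma_x=i(W_p)_x+h^TK'h$, where $h$ is standard Gaussian. The matrix $K'$ is the resolvent with site $x$ removed, weighted by $W_y=S_{xy}$, and is independent of $h$.

Since $\mathbb E_h|h^TK'h|\le\|K'\|_1$, Eq. (A3) shows that $|\Sigma_x|\le C$ with probability at least $1/2$. Averaging over $H_{xx}$ gives $\mathbb E\operatorname{Im}G^p_{xx}\ge c$, so $\mathbb E Z_k\ge cn$. Together with the upper bounds on $Z_k$, this implies $\mathbb P(Z_k\ge cn/2)\ge L^{-\epsilon/2}$.

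By independence, $Z_k\ge cn/2$ for some $k$ with overwhelming probability. The damping of $\tilde G$ on these arcs is at most $1/n$, so Proposition 1 yields

$$\|\tilde K\|_2^2\ge\sum_{|x-z_k|\le n}U_x\|U^{1/2}\tilde Ge_x\|^2\succ\frac{n}{R^2}Z_k\succ L^{-2\epsilon}.$$

As $\|\tilde K\|_2^2\le\|\tilde K\|\,\|\tilde K\|_1$ and $\epsilon$ is arbitrary, $\|\tilde K\|\succ1$.

### 4. Lower bounds

Since $U_xU_y\le(1+|x-y|)^{-2}$, we can write

$$H=H^-+U^{1/2}\Xi U^{1/2}.$$

Here $\Xi$ is a GOE matrix whose entries have a small constant variance, and $H^-$ is independent of $\Xi$ and of critical type. Quantities computed with $H^-$ carry a superscript $-$.

Choose a real unit vector $u$, determined by $H^-$, with $\|\tilde K^-u\|\ge\|\tilde K^-\|/2$. Lemma B and Step 3 give

$$\alpha\simeq\alpha^-,\qquad\beta\simeq\beta^-,\qquad\operatorname{Im}u^T\tilde Ku\ge\|\tilde Ku\|^2\succ1.$$

Fix a small $\epsilon$ and put $\lambda=L^{3\epsilon}\le R^{1/4}$. Condition on $H^-$. For all $H^-$ outside a negligible set, the bounds just stated and $\|\tilde K\|_1\prec1$ hold with the factor $L^\epsilon$, with conditional probability at least $1-1/L$. Let $s$ be an independent Cauchy variable.

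*Reduction to one level.* By orthogonal invariance, three parts of $\Xi$ are independent: the scalar $\xi=u^T\Xi u$, the isotropic Gaussian vector $h=(1-uu^T)\Xi u$, and the block on $u^\perp$. The Schur formula in the direction $u$ gives

$$K(s)=K^\perp+F\varphi\varphi^T,\qquad F=u^TK(s)u=\frac1{\xi-\Sigma},\qquad K(s)u=F\varphi.$$

Here $K^\perp$ is the inverse of the block of $K(s)^{-1}$ on $u^\perp$. None of $K^\perp$, $\varphi$ and $\Sigma$ depends on $\xi$.

For $j\in\{0\}\cup J$, put $v_j=U^{-1/2}e_j$, $a_j=v_j^T\varphi$ and $k_j=K^\perp v_j$. Then

$$G(s)_{0j}=v_0^TK^\perp v_j+Fa_0a_j,\qquad U^{1/2}G(s)e_j=k_j+a_jK(s)u.\tag{D2}$$

The Ward identity gives $\operatorname{Im}F=(|a_0|^2+\|a_J\|^2)|F|^2$, where $a_J=(a_j)_{j\in J}$.

*The level is coupled to both sets of wires.* The vector $k_j$ does not depend on $h$, and $a_j$ equals $-k_j^Th$ plus a term independent of $h$. By Lemma A3 and (D1), outside an event of probability $CL^{-2\epsilon}$,

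$$|s|\le\lambda,\qquad\|K(s)\|\le\lambda,\qquad\|k_0\|\le\lambda|a_0|,\qquad\sum_{j\in J}\|k_j\|^2\le\lambda^2\|a_J\|^2.$$

Then (D2) and (5) give $\alpha\le C\lambda^4|a_0|^2$ and $\beta\le C\lambda^4\|a_J\|^2$.

Consider the event

$$\mathcal B=\big\{|s|\le\lambda,\ \ |\Sigma|\le\lambda,\ \ |a_0|^2\ge\lambda^{-5}\alpha^-,\ \ \|a_J\|^2\ge\lambda^{-5}\beta^-\big\},$$

which does not depend on $\xi$. Its conditions other than $|\Sigma|\le\lambda$ fail with probability at most $CL^{-2\epsilon}$. Gaussian integration gives $\mathbb E_\xi\operatorname{Im}F\le C/(1+|\Sigma|)$. On the other hand, Step 1 gives $\mathbb E\operatorname{Im}F=\mathbb E\operatorname{Im}u^T\tilde Ku\ge L^{-\epsilon}/2$. Therefore

$$\mathbb E[\operatorname{Im}F;\mathcal B]\ge L^{-\epsilon}/4,\qquad\mathbb P(\mathcal B)\ge cL^{-\epsilon}.\tag{D3}$$

*Tuning the level.* Let $\xi'$ be an independent copy of $\xi$, and let $T',F'$ be the values of $T(s),F$ obtained with it. By (D2),

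$$T(s)+T'\ge2|a_0|^2\|a_J\|^2\,|F|^2|F'|^2(\xi-\xi')^2.\tag{D4}$$

On $\mathcal B$, we have $|F|\ge1/2\lambda$ whenever $|\xi|\le1$, and likewise for $F'$. Restrict to $|\xi|,|\xi'|\le1\le|\xi-\xi'|$, which has constant probability. With (D3), this gives

$$\mathbb E[T(s)^q;\mathcal B]\ge cL^{-\epsilon}\,(\lambda^{-14}\alpha^-\beta^-)^q.$$

Next, on $\mathcal B$,

$$2|a_0|^2\|a_J\|^2|F|^2\ge\lambda^{-5}\min(\alpha^-,\beta^-)\operatorname{Im}F,$$

and $\mathbb E_{\xi'}[|F'|^2(\xi-\xi')^2]\ge c\lambda^{-2}$ for every $\xi$. So (D3) and (D4) also give

$$\mathbb E[T(s);\mathcal B]\ge cL^{-\epsilon}\lambda^{-7}\min(\alpha^-,\beta^-).$$

Average both bounds over $H^-$, remove the shift by Step 1, and use that $\epsilon$ is arbitrary. This proves the lower bound in (17), and (19). ∎

## References

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. 80, 1355 (2008).

[2] M. Janssen, M. Metzler and M. R. Zirnbauer, Phys. Rev. B 59, 15836 (1999).

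[3] A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger and F. Evers, Phys. Rev. Lett. 97, 046803 (2006).

[4] I. A. Gruzberg, A. D. Mirlin and M. R. Zirnbauer, arXiv:1210.6726.

[5] R. Klesse and M. R. Zirnbauer, arXiv:cond-mat/0010005.

[6] C. Monthus and T. Garel, arXiv:0903.1988.

[7] C. Monthus and T. Garel, arXiv:0904.4547.

[8] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada and T. H. Seligman, Phys. Rev. E 54, 3221 (1996).

[9] J. A. Méndez-Bermúdez, V. A. Gopar and I. Varga, arXiv:1001.2568; A. M. Martínez-Argüello, M. Carrera-Núñez and J. A. Méndez-Bermúdez, arXiv:2212.11996.

[10] J. Fan, F. Yang and J. Yin, arXiv:2604.12248.

[11] G. M. Graf and A. Vaghi, arXiv:math-ph/0604033.

[12] J. A. Tropp, Found. Comput. Math. 12, 389 (2012).

[13] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. I (North-Holland, 2001), p. 317.

[14] F. Wegner, Z. Phys. B 44, 9 (1981).
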